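\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\Cb{\mathbb{C}}
\newcommand\Qb{\mathbb{Q}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\EA{\mathcal{A}}
\newcommand\EC{\mathcal{C}}
\newcommand\ED{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\EF{\mathcal{F}}
\newcommand\EI{\mathcal{I}}
\newcommand\EK{\mathcal{K}}
\newcommand\EM{\mathcal{M}}
\newcommand\EN{\mathcal{N}}
\newcommand\EO{\mathcal{O}}
\newcommand\ER{\mathcal{R}}
\newcommand\ES{\mathcal{S}}
\newcommand\ET{\mathcal{T}}
\newcommand\Mext{\mathcal{M}_{ext}}
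\newcommand\MEXT{\mathbf{Mext}}
\newcommand\rep{\mathrm{Rep}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\svect{\mathrm{sVec}}
\newcommand\aut{\mathrm{Aut}}
\newcommand\pic{\mathrm{Pic}}
\newcommand\PIC{\mathbf{Pic}}
\newcommand\lift{\mathrm{Lift}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\BB{\mathbf{B}}
\newcommand\umtce{$\mathrm{UMTC}_{/\EE}$}

\begin{document}

\begin{center}\LARGE
Modular extensions over compact supergroups and\\
2+1D topological/SPT orders with continuous symmetries
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em

\begin{abstract}
Lan, Kong and Wen proved that the modular extensions of a symmetric fusion category $\EE$ form a finite abelian group $\Mext(\EE)$, and that those of a unitary modular category $\EC$ over $\EE$, when they exist, form a torsor over it. We remove the assumption that the symmetry is finite. For $\EE=\rep(G,z)$, with $G$ any compact group, we define modular extensions by continuous families of symmetry defects and prove the group and torsor statements. For a Lie group $G$ we compute $\Mext(\EE)$ with its group law. It is $H^4(BG;\Zb)$ in the bosonic case. In the fermionic case it is the Anderson dual of $\Spin\times_{\Zb_2}G$-bordism in degree four, modulo the $E_8$ class. We also show that existence and equivalence of modular extensions are decided on the finite subgroups of $G$, and that the inverse limit of the Lan--Kong--Wen groups of these subgroups is the profinite completion of $\Mext(\EE)$.
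\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns unitary braided tensor categories that may have infinitely many transparent simple objects. The questions come from topological phases with continuous symmetries. We postpone the physics to Sec.\,\ref{sec:physics} and describe the mathematical results here.

\medskip
Let $\EE$ be a symmetric fusion category and $\EC$ a unitary braided fusion category with M\"uger center $\EE$. A (minimal) modular extension of $\EC$ is a braided full embedding of $\EC$ into a unitary modular tensor category (UMTC) in which $\EC$ is the centralizer of $\EE$. The main theorem of Lan, Kong and Wen \cite{lkw} says that the set $\Mext(\EE)$ of equivalence classes of modular extensions of $\EE$ is a finite abelian group, and that $\Mext(\EC)$ is empty or an $\Mext(\EE)$-torsor.

An arbitrary unitary symmetric tensor category has the form $\EE=\rep(G,z)$, where $G$ is a compact group and $z\in G$ is central with $z^2=1$ \cite{dr}. It is a fusion category only when $G$ is finite. Put $\Gamma=G/\langle z\rangle$. For general $G$ we work with the following objects.
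\begin{enumerate}
\item $\EC$ is a \umtce: a unitary braided tensor category with M\"uger center $\EE$ that is finitely generated as an $\EE$-module (Def.\,\ref{def:umtce}). For each closed subgroup $H\subset G$ containing $z$, breaking the symmetry to $H$ gives a category $\EC_H$ of the same kind over $\rep(H,z)$.
\item A modular extension of $\EC$ is recorded in its de-equivariantized form. This is a $\Gamma$-graded tensor category with a crossed braiding, all of whose structure varies continuously over $\Gamma$ (Def.\,\ref{def:mext}). For finite $G$, this gives the same sets and the same product as in \cite{lkw} (Prop.\,\ref{prop:finite}).
\end{enumerate}

\begin{thm}\label{thm:main}
Let $G$ be a compact group, $\EE=\rep(G,z)$, and $\EC$ a \umtce.
\begin{enumerate}
\item Stacking makes $\Mext(\EE)$ an abelian group. The set $\Mext(\EC)$ is empty or an $\Mext(\EE)$-torsor.
\item If $G$ is a Lie group, there is a natural isomorphism of groups
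$$
\Mext(\EE)\simeq
\begin{cases}
H^4(BG;\Zb), & z=1,\\[2pt]
\big[M(\Spin\times_{\Zb_2}G),\,\Sigma^4I_\Zb\big]\big/\,\Zb e_8, & z\neq1,
\end{cases}
$$
where $I_\Zb$ is the Anderson dual of the sphere spectrum and $\pm e_8$ is the class of the signature. Hence $\Mext(\EE)$ is finitely generated of rank $\dim(\mathrm{Sym}^2\mathfrak g^*)^G$. For any compact $G$, the group $\Mext(\EE)$ is the direct limit of the groups attached to the Lie quotients of $G$.
\item Let $G$ be a Lie group and let $H$ run over its finite subgroups containing $z$. Then $\EC$ has a modular extension iff every $\EC_H$ has one. The map
$$
\Mext(\EC)\longrightarrow \varprojlim\nolimits_H \Mext(\EC_H),
$$
with the limit taken over inclusions and conjugations, is injective and has dense image. For $\EC=\EE$ it is the profinite completion.
\end{enumerate}
\end{thm}

Part 1 is proved in Thm.\,\ref{thm:group} and \ref{thm:torsor}, part 2 in Prop.\,\ref{prop:colim} and Thm.\,\ref{thm:boson} and \ref{thm:fermion}, and part 3 in Thm.\,\ref{thm:finite}. The target in part 3 involves only modular extensions in the original sense. The finiteness of $\EC$ over $\EE$ cannot be dropped from part 1 (Example\,\ref{expl:sharp}).

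\medskip
The later work on $\Mext$ that we know of assumes that $G$ is finite. Galindo and Venegas-Ram\'irez \cite{gv} developed an obstruction theory. Johnson-Freyd and Reutter \cite{jfr} proved existence for $\EE=\svect$ and related the general case to twisted supercohomology. Nikshych \cite{nik} computed many of the groups, and the relation to Witt groups is pursued in \cite{jfoy}. Crossed extensions by continuous groups were proposed in \cite{bbcw}, where their study was left open. Invertible fermionic phases were analyzed by such extensions, at a physical level of rigor, in \cite{abk,bchm}. In \cite{bchm} the agreement with bordism is suggested, and the general stacking law for non-split $G$ is a conjecture; the split bordism group had been described by cochains in \cite{bm}. The bosonic formula for $\Mext(\EE)$ is the expected one \cite{cglw}, and amounts to the known classification of central extensions of $G$ by $BU(1)$ \cite{sp}.

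Our method rests on the extension theory of Etingof, Nikshych and Ostrik \cite{eno2}. Tensor categories spread over a Lie group appear in \cite{fhlt,weis}, the free-fermion classes come from \cite{fh}, and the transfer argument follows Feshbach \cite{fe1,fe2}. The group law is found without cochains. Once Lie groups are allowed, $O(n)\times O(m)$ becomes the universal example for stacking, and we reduce this example to a permutation of four points.

\medskip
The paper is organized as follows: Sec.\,\ref{sec:physics} gives the physical motivation; Sec.\,\ref{sec:prelim} collects what we need about categories over $\EE$, Picard groups and continuous families; Sec.\,\ref{sec:group} defines modular extensions and computes the group $\Mext(\EE)$; Sec.\,\ref{sec:general} treats a general $\EC$ and symmetry breaking; Sec.\,\ref{sec:outlook} lists some open questions.

\section{Physics of topological/SPT orders with continuous symmetries}\label{sec:physics}

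Nothing in this section is used in the proofs. In a gapped 2+1D phase with on-site symmetry $(G,z)$, where $z$ is the fermion parity, the local excitations form $\EE=\rep(G,z)$ and all bulk excitations form a braided category $\EC$ with $\EC'=\EE$. For finite $G$, the proposal of \cite{lkw} is that a modular extension of $\EC$ supplies the data that $\EC$ misses, up to $E_8$ states. This leaves out quantum Hall states, which have $G=U(1)$, and spin liquids with rotation symmetry. Such systems have infinitely many charges, but only finitely many anyon types modulo charges. This is the finiteness condition in Def.\,\ref{def:umtce}.

Gauging adds a flux defect for every element of the symmetry group. For a Lie group the defects come in continuous families, and the topology of these families carries physical information. For example, when a $U(1)$-flux is increased from $0$ to $2\pi$, the charge it accumulates is the Hall conductance. We therefore keep the flux as a continuous parameter. The resulting invariant is the level of Sec.\,\ref{sec:boson}, which is always zero for finite groups.

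Freed and Hopkins \cite{fh} propose that invertible phases are classified by the Anderson dual of bordism. Thm.\,\ref{thm:main} shows that their group, modulo $E_8$ states, is the group of modular extensions of $\EE$, for every compact Lie group of unitary symmetries.

\section{Unitary braided tensor categories}\label{sec:prelim}

A unitary tensor category is a rigid $C^*$-tensor category with simple unit, direct sums and subobjects. For a braided fusion category $\ED$, we write $\aut(\ED)$ for the 2-group of its braided autoequivalences. Between unitary braided fusion categories, the groupoids of unitary and of arbitrary braided equivalences are equivalent \cite{reutter}, so we do not distinguish them. Fibers and pullbacks of spaces are homotopy ones, and $\tau_{\le n}$ denotes Postnikov truncation. Given maps $S\to B\leftarrow X$, we write $\lift(S,X)$ for the space of maps $S\to X$ over $B$.

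\subsection{Braided tensor categories over $\EE$}\label{sec:over-E}

Fix $\EE=\rep(G,z)$ and $\Gamma=G/\langle z\rangle$.

\begin{defn}\label{def:umtce}
A \umtce\ is a unitary braided tensor category $\EC$ with an identification $\EC'=\EE$, for which there is an object $x_0$ such that every simple object is a summand of $V\otimes x_0$ for some $V\in\EE$.
\end{defn}

For finite $G$ this is the notion of \cite{lkw}. Let $\ED$ be the de-equivariantization of $\EC$ by $\rep(\Gamma)\subset\EE$ \cite{mueger1}. It is the idempotent completion of the category with the objects of $\EC$ and the morphism spaces
$$
\hom_\ED(a,b)=\bigoplus\nolimits_{V\in\mathrm{Irr}(\Gamma)}\hom_\EC(a,b\otimes V)\otimes V^*.
$$
These are finite-dimensional continuous representations of $\Gamma$, with invariants $\hom_\EC(a,b)$. The category $\ED$ is unitary and braided, and $\Gamma$ acts on it by strict braided automorphisms $\rho_g$ that fix the objects of $\EC$. The subcategory $\EF\subset\ED$ generated by $\EE$ is $\vect$ if $z=1$ and $\svect$ otherwise.

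By the finiteness condition, $\ED$ is a fusion category. Moreover $\ED'=\EF$. Indeed, for a simple $a\in\EC$, the projection onto the largest subobject of $a$ lying in $\ED'$ is $\Gamma$-invariant. It is therefore $0$ or $\id_a$, and in the second case $a\in\EC'$.

For a closed subgroup $H\ni z$, we define $\EC_H$ in the same way using the spaces $\hom_\ED(a,b)^H$. It is a UMTC over $\rep(H,z)$, whose de-equivariantization is $\ED$ with the restricted action.

\subsection{Picard groups and continuous families}\label{sec:families}

Let $\EN$ be a UMTC, and let $\pic(\EN)$ be the 3-group of invertible objects in the monoidal 2-category $\mathrm{Mod}(\EN)$ of finite semisimple module categories. This 2-category is the Cauchy completion of its unit object, whose endomorphisms form $\EN$. Its linear monoidal autoequivalences are therefore the braided autoequivalences of $\EN$. So conjugation in $\mathrm{Mod}(\EN)$ defines a homomorphism $\partial:\pic(\EN)\to\aut(\EN)$. We use the following facts from \cite[Thm.\,5.2, Sec.\,7]{eno2}.
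\begin{enumerate}
\item[(P1)] $\pi_2B\pic(\EN)$ is the group $A$ of invertible objects of $\EN$, and $\pi_3B\pic(\EN)=\Cb^\times$. The map $\partial$ identifies $B\aut(\EN)$ with $\tau_{\le2}B\pic(\EN)$, and sends $a\in A$ to the double braiding with $a$. Thus $B\pic(\EN)$ is the fiber of a map $o:B\aut(\EN)\to K(\Cb^\times,4)$. The homotopy groups of $B\aut(\EN)$ are finite.
\item[(P2)] Evaluation on the maps $\Cb P^2\to K(A,2)$ identifies $H^4(K(A,2);\Cb^\times)$ with the quadratic forms on $A$. The restriction of $o$ to $K(A,2)$ is the self-braiding $a\mapsto c_{a,a}$.
\end{enumerate}
Other conventions would replace $o$ by its inverse, for all $\EN$ at once. We fix them so that (P2) holds.

To speak of continuity we use sheaves of higher groupoids on locally compact Hausdorff spaces (of suitably bounded cardinality) with open covers. A space is also regarded as a constant sheaf; in particular $\Cb$ and $\Cb^\times$ are discrete. We write $\EO$ for the sheaf of continuous complex functions.

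A \emph{bundle of semisimple categories} over $S$ is an $\EO$-linear stack that is locally equivalent to the stack of $n$-tuples of finite-rank vector bundles, for some $n\ge1$. Locally, functors between such bundles are matrices of vector bundles, and natural transformations are matrices of bundle maps. A functor that is an equivalence on every fiber is an equivalence. Let $\PIC(\EN)$ be the sheaf of 3-groups of bundles of $\EN$-module categories with invertible fibers.

\begin{lem}\label{lem:families}
For a braided fusion category $\ED$, the sheaf of braided autoequivalences of the trivial bundles with fiber $\ED$ is the constant sheaf $\aut(\ED)$. For a UMTC $\EN$, the sheaf $B\PIC(\EN)$ is the fiber of
$$
B\aut(\EN)\xrightarrow{\ o\ }K(\Cb^\times,4)\longrightarrow K(\EO^\times,4).
$$
\end{lem}
\begin{proof}
Fix a linear functor between multifusion categories. Its unital tensor structures form an affine variety. By Ocneanu rigidity \cite[Thm.\,2.27, 2.31]{eno1}, the group of natural automorphisms of the functor acts on this variety with open orbits. Orbit maps of Lie groups have local sections. Hence every continuous family of tensor functors is locally isomorphic to a constant one.

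This applies to autoequivalences of $\ED$. The monoidal automorphisms of an autoequivalence form a finite group, so continuous families of them are locally constant. This proves the first claim.

It also applies to module categories, viewed as tensor functors $\EN\to\mathrm{End}(\EA)$. If $\EA$ is invertible, its module endofunctors form $\EN$. So a family of module autoequivalences of $\EA$ is locally an invertible object of $\EN$ tensored with a line bundle, and its sheaf of automorphisms is $\EO^\times$. Therefore $B\pic(\EN)\to B\PIC(\EN)$ is an isomorphism on the homotopy sheaves $\pi_1,\pi_2$ and is $\Cb^\times\to\EO^\times$ on $\pi_3$. The second claim follows from (P1) and the naturality of Postnikov invariants.
\end{proof}

Let $\BB\Gamma$ be the classifying stack of $\Gamma$. Its cohomology is computed from the sheaf cohomology of the compact spaces $\Gamma^n$. This gives three standard facts.
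\begin{enumerate}
\item[(B1)] $H^i(\BB\Gamma;\EO)=0$ for $i>0$. Indeed, $\EO$ is soft, and the complex of continuous cochains is contracted by Haar integration.
\item[(B2)] If $\Gamma$ is a Lie group and $X$ is a truncated space, maps $\BB\Gamma\to X$ are the same as maps from the classifying space $B\Gamma$ to $X$. Indeed, the $\Gamma^n$ are manifolds.
\item[(B3)] For a discrete abelian group $A$, $H^*(\BB\Gamma;A)$ is the direct limit of the $H^*(B\Gamma_i;A)$ over the Lie quotients $\Gamma_i$. This is the continuity of sheaf cohomology on compact spaces.
\end{enumerate}

The action of Sec.\,\ref{sec:over-E} is continuous on morphism spaces. By Lemma\,\ref{lem:families} it defines a map
$$
\rho:\BB\Gamma\to B\aut(\ED).
$$
Restriction to $\ED'$ maps $B\aut(\ED)$ to $K:=B\aut(\EF)$. The space $K$ is a point if $z=1$, and is $K(\Zb_2,2)$ otherwise. In the second case the composite $\BB\Gamma\to K$ classifies the extension $G\to\Gamma$, since an isomorphism $\rho_g|_\EF\simeq\id$ is the same as a lift of $g$ to $G$.

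\subsection{Gauging the fermion parity}\label{sec:parity}

Let $\MEXT(\ED)$ be the 2-groupoid of modular extensions of the fusion category $\ED$. It is a point if $z=1$. In this subsection we assume $z\ne1$ and write $f$ for the fermion in $\EF$.

A modular extension of $\ED$ is graded by the double braiding with $f$, as $\EN=\ED\oplus\EN^-$. The product of \cite{lkw} is
$$
\odot:\MEXT(\ED)\times\MEXT(\EF)\to\MEXT(\ED),\qquad \EN\odot\ES=(\EN\boxtimes\ES)^0_L .
$$
Here $(-)^0_L$ denotes local modules over the algebra $L=\one\oplus(f\boxtimes f)$, the image of $\one$ under the right adjoint of $\otimes:\EF\boxtimes\EF\to\EF$. Central charges add under $\odot$.

The modular extensions of $\EF$ are Kitaev's categories $\ES_\nu$, $\nu\in\Zb_{16}$, of central charge $\nu/2$ \cite{kitaev}, \cite[Sec.\,4.4]{lkw}. For odd $\nu$ the simple objects are $\one,f,\sigma$, with $\sigma\otimes\sigma=\one\oplus f$. For even $\nu$ they form a group $\{0,f,v,v+f\}$, which is cyclic iff $\nu\equiv2\pmod4$, and both $v$ and $v+f$ have self-braiding $e^{2\pi i\nu/16}$. By the torsor theorem of \cite{lkw}, inequivalent modular extensions of $\ED$ have different central charges.

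The homotopy groups in the next lemma are known \cite{jf,lt}. We recall the argument because we need their behavior under $\odot$.

\begin{lem}\label{lem:parity}
At every point of $\MEXT(\ED)$ we have $\pi_1=\pi_2=\Zb_2$, and $\odot$ induces addition on both groups. Hence $\EN\odot-:\MEXT(\EF)\to\MEXT(\ED)$ is an equivalence for every $\EN$.
\end{lem}
\begin{proof}
The $\ED$-module $\EN^-$ is invertible, and $\EN^-\boxtimes_\ED\EN^-\simeq\ED$ \cite[Thm.\,6.1]{eno2}. A monoidal automorphism of $\id_\EN$ that is trivial on $\ED$ is thus a sign on $\EN^-$. Since $(\EN\odot\ES)^-=(\EN^-\boxtimes\ES^-)_L$, these signs multiply. This settles $\pi_2$.

Let $\alpha$ be a braided autoequivalence of $\EN$ trivialized on $\ED$. As a module functor on $\EN^-$, it is $-\otimes u(\alpha)$ for a unique invertible $u(\alpha)\in\ED$. Since $\alpha$ preserves double braidings, $u(\alpha)\in\{\one,f\}$. If $u(\alpha)=\one$, we may take $\alpha$ to be the identity functor, with a tensor structure that is trivial except on $\EN^-\times\EN^-$. There it is an automorphism of the equivalence $\EN^-\boxtimes_\ED\EN^-\simeq\ED$, hence a scalar, which is removed by rescaling on $\EN^-$. So $u:\pi_1\to\{\one,f\}$ is an injective homomorphism. The formula for $(\EN\odot\ES)^-$ gives $u(\alpha\odot\alpha')=u(\alpha)\otimes u(\alpha')$.

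For $\ES_\nu$ the group $\pi_1$ is non-trivial. If $\nu$ is even, exchange $v$ and $v+f$. If $\nu$ is odd, take the identity functor with the trivialization $-1$ on $f$; this is non-trivial because every monoidal automorphism of the identity is $+1$ on $f\subset\sigma\otimes\sigma$. As $\EN\simeq\EN\odot\ES_0$, the map $u$ is onto for every $\EN$. Finally, $\EN\odot-$ is bijective on $\pi_0$ by \cite[Thm.\,1.1]{lkw}.
\end{proof}

\section{The group $\Mext(\EE)$ for a compact symmetry}\label{sec:group}

\subsection{Modular extensions of a \umtce}

\begin{defn}
A \emph{continuous central $\Gamma$-extension} of a UMTC $\EN$ is a bundle $\EM$ of semisimple categories over $\Gamma$ with the following structure.
\begin{enumerate}
\item A tensor product $\EM_g\boxtimes\EM_h\to\EM_{gh}$, an associator and unit constraints, given as maps of bundles over $\Gamma^2$, $\Gamma^3$ and $\Gamma$. They make $\bigoplus_g\EM_g$ a rigid monoidal category with $\EM_1=\EN$.
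\item Half-braidings $c_{a,x}:a\otimes x\to x\otimes a$ for $a\in\EN$, continuous in $x\in\EM$. They extend the braiding of $\EN$ and define a monoidal functor from $\EN$ to the Drinfeld center of $\bigoplus_g\EM_g$.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:mext}
A \emph{modular extension} of a \umtce\ $\EC$ consists of a modular extension $\iota:\ED\hookrightarrow\EN$ of the fusion category $\ED$, a continuous central $\Gamma$-extension $\EM$ of $\EN$, and isomorphisms
$$
t_{x,a}:x\otimes a\to a\otimes x\qquad(a\in\EC,\ x\in\EM).
$$
The $t_{x,a}$ must be natural and continuous in $x$, agree with the braiding for $x\in\EN$, and satisfy
\begin{gather}
t_{x\otimes y,a}=(t_{x,a}\otimes\id)(\id\otimes t_{y,a}),\qquad t_{x,a\otimes b}=(\id\otimes t_{x,b})(t_{x,a}\otimes\id),\label{eq:hex}\\
t_{x,b}\,(\id\otimes u)=(\rho_g(u)\otimes\id)\,t_{x,a}\qquad\text{for } x\in\EM_g,\ u\in\hom_\ED(a,b).\label{eq:AB}
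\end{gather}
An equivalence of modular extensions is a monoidal equivalence $\Phi$ of bundles over $\Gamma$ together with a monoidal isomorphism $\Phi\iota\simeq\iota'$, compatible with $c$ and $t$. The set of equivalence classes is denoted by $\Mext(\EC)$.
\end{defn}

Eq.\,\eqref{eq:AB} says that a charge carried around a defect of flux $g$ is acted on by $g$. It extends $t$ uniquely to isomorphisms $x\otimes a\to\rho_g(a)\otimes x$ natural in $a\in\ED$. Restricting the bundle to a subgroup gives a map $\Mext(\EC)\to\Mext(\EC_H)$.

\medskip
We now define the \emph{stacking} $\EM\odot\EK$ of a modular extension $\EM$ of $\EC$ with a modular extension $\EK$ of $\EE$. If $z=1$, its fibers are $\EM_g\boxtimes\EK_g$. If $z\neq1$, the algebra $L$ is equivariant for the diagonal action of $\Gamma$, because $\otimes:\EF\boxtimes\EF\to\EF$ is. So $c$ and $t$ define a double braiding of $L$ with every object of $\EM_g\boxtimes\EK_g$, and we put
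$$
(\EM\odot\EK)_g=(\EM_g\boxtimes\EK_g)^0_L,
$$
with tensor product $\otimes_L$ and embedding $a\mapsto(a\boxtimes\one)\otimes L$ of $\ED$. That this is again a modular extension of $\EC$ is checked in the proof of Prop.\,\ref{prop:classify}.

Stacking is associative: both bracketings of a triple product consist of the local modules over the algebra defined by $\otimes:\EF^{\boxtimes3}\to\EF$. For $\EC=\EE$ it is commutative, because $\otimes:\EF\boxtimes\EF\to\EF$ is invariant under exchanging the factors.

\begin{prop}\label{prop:finite}
For finite $G$, equivariantization $\EM\mapsto\EM^\Gamma$ identifies $\Mext(\EC)$ and $\odot$ with the set and the product defined in \cite{lkw}.
\end{prop}
\begin{proof}
Continuity is now vacuous. Central $\Gamma$-extensions are the same as faithfully graded braided $\Gamma$-crossed extensions \cite[Prop.\,8.11]{dn}, and $t$ is an equivariant structure on $\iota$. Equivariantization identifies braided $\Gamma$-crossed fusion categories with braided fusion categories containing $\rep(\Gamma)$. Moreover, $\EM^\Gamma$ is non-degenerate iff $\EM_1$ is non-degenerate and the grading is faithful, and the centralizer of $\rep(\Gamma)$ in $\EM^\Gamma$ is $\EM_1^\Gamma$ \cite{mueger2}, \cite[Sec.\,4.4]{dgno}. Equivariant embeddings $\ED\to\EM_1$ correspond to embeddings $\EC\to\EM^\Gamma$ under $\rep(\Gamma)$. The centralizer of $\EE$ is $\EC$ iff the centralizer of $\EF$ in $\EM_1$ is $\ED$.

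If $\EM^\Gamma$ is unitary, so is its category of local modules $\EM_1$. Conversely, module categories over unitary fusion categories have unique unitary structures \cite{cggh,reutter}, so graded extensions of unitary fusion categories are unitary \cite[Thm.\,5.17]{ghr}. Hence if $\EM_1$ is unitary, so are $\EM$ and $\EM^\Gamma\subset Z(\EM)$.

The product of \cite{lkw} takes local modules in $(\EM\boxtimes\EK)^{\Gamma\times\Gamma}$ over the algebra defined by $\otimes:\EE\boxtimes\EE\to\EE$. This functor factors as $(\EF\boxtimes\EF)^{\Gamma\times\Gamma}\to(\EF\boxtimes\EF)^\Gamma\to\EF^\Gamma$, so we may condense in two steps. The first gives $(\bigoplus_g\EM_g\boxtimes\EK_g)^\Gamma$ and the second gives $(\EM\odot\EK)^\Gamma$.
\end{proof}

Next we construct a classifying space. Let $\aut(\EN,\ED)\subset\aut(\EN)$ consist of the autoequivalences preserving $\ED$, and put
$$
Y_\ED=\coprod_{\EN\in\pi_0\MEXT(\ED)}B\aut(\EN,\ED),\qquad X_\ED=Y_\ED\times_{K(\Cb^\times,4)}K(\Cb,4).
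$$
The pullback is taken along $o$ and $\exp(2\pi i\,\cdot)$. Thus $X_\ED\to Y_\ED$ is a principal $K(\Zb,4)$-fibration. Since the central charge separates the modular extensions of $\ED$, the fiber of $Y_\ED\to B\aut(\ED)$ is $\MEXT(\ED)$, and each component of $Y_\ED$ has connected fiber.

\begin{prop}\label{prop:classify}
There is a bijection
$$
\Mext(\EC)\simeq\pi_0\lift(\BB\Gamma,X_\ED),
$$
where we take lifts of $\rho$. It is compatible with pullback along homomorphisms of groups. Stacking is induced by a map $\mu:X_\ED\times_KX_\EF\to X_\ED$ over $B\aut(\ED)$. This map induces $\odot$ on $\MEXT(\ED)\times\MEXT(\EF)$ and addition on $\pi_4$.
\end{prop}
\begin{proof}
Let $\PIC(\EN,\ED)$ be the preimage of $\aut(\EN,\ED)$ in $\PIC(\EN)$, and let $\mathbf P_\ED=\coprod_\EN B\PIC(\EN,\ED)$.

\emph{Step 1: extensions with a fixed $\EN$.} Central extensions of $\EN$ by a finite group correspond to homomorphisms into $\pic(\EN)$ (\cite[Thm.\,7.12]{eno2}, \cite[Thm.\,8.13]{dn}). Apart from a rewriting of the data, the proof consists in showing that the extension is rigid iff the $\EM_g$ are invertible and the functors $\EM_g\boxtimes_\EN\EM_h\to\EM_{gh}$ are equivalences. For given $g,h$ this is a statement about the finite matrix of categories $(\EM_{x^{-1}y})$ indexed by $x,y\in(1,g,gh)$, so it holds for any group. The rewriting applies to bundles, as equivalences of bundles are detected on fibers. By the Yoneda lemma, a continuous central $\Gamma$-extension is therefore a homomorphism of sheaves $\Gamma\to\PIC(\EN)$.

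The autoequivalence $\partial_g=\partial(\EM_g)$ is characterized by natural isomorphisms $x\otimes a\simeq\partial_g(a)\otimes x$ of left $\EN$-module functors in $x\in\EM_g$. Here $b\otimes-$ is made a module functor by the braidings $c_{y,b}$, $y\in\EN$. The first equation in \eqref{eq:hex}, with its first argument in $\EN$, says that $t_{-,a}$ is an isomorphism of module functors. So it defines an isomorphism $\partial_g(a)\simeq\rho_g(a)$. By \eqref{eq:AB} this is natural in $a\in\ED$. The rest of \eqref{eq:hex} says that it is monoidal in $a$ and multiplicative in $g$. Thus pairs $(\EM,t)$ with given $(\EN,\iota)$ are the pointed lifts of $\rho$ to $B\PIC(\EN,\ED)$.

\emph{Step 2: base points.} Classes of unpointed lifts are the orbits of $\pi_1(\MEXT(\ED),\EN)$ on classes of pointed lifts. An element of this group is some $\EA\in\pic(\EN)$ with a trivialization of $\partial\EA|_\ED$, and it acts by conjugation with $\EA$. By the definition of $\partial$, this conjugation is transport of structure along $\partial\EA$. The orbits are therefore the equivalence classes of Def.\,\ref{def:mext}, and $\Mext(\EC)=\pi_0\lift(\BB\Gamma,\mathbf P_\ED)$.

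\emph{Step 3: the exponential sequence.} The exponential maps of $\Cb$ and $\EO$ are epimorphisms of sheaves with kernel $\Zb$. Hence $X_\ED=Y_\ED\times_{K(\EO^\times,4)}K(\EO,4)$. By Lemma\,\ref{lem:families}, $\mathbf P_\ED$ is the fiber of the projection $X_\ED\to K(\EO,4)$. By (B1), the space of maps $\BB\Gamma\to K(\EO,4)$ is 3-connected. So $\lift(\BB\Gamma,\mathbf P_\ED)\to\lift(\BB\Gamma,X_\ED)$ is bijective on $\pi_0$.

\emph{Step 4: stacking.} For $z=1$ we use the Deligne product. Let $z\ne1$, and let $\ES$ be a modular extension of $\EF$. The double braiding with $f\boxtimes f$ gives a faithful grading $\ET^+\oplus\ET^-$ of $\ET=\EN\boxtimes\ES$, and $\EN\odot\ES=\ET^+_L$. An object of
$$
\PIC(\EN,\ED)\times_{\aut(\EF)}\PIC(\ES,\EF)
$$
gives an invertible $\ET$-module $\EA=\EA_1\boxtimes\EA_2$ with an algebra isomorphism $\partial\EA(L)\simeq L$. The double braiding with $f\boxtimes f$ then grades $\EA=\EA^+\oplus\EA^-$, compatibly with the grading of $\ET$ and with relative tensor products. The local $L$-modules in $\EA$ form $\EA^+\boxtimes_{\ET^+}\ET^+_L$.

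The assignment $\EA\mapsto\EA^+$ is monoidal, being inverse to induction from $\ET^+$-modules to graded $\ET$-modules. Base change along the braided functor $\ET^+\to\ET^+_L$ is monoidal too. Both apply to bundles, which are locally constant by Lemma\,\ref{lem:families}. We obtain a homomorphism to $\PIC(\EN\odot\ES,\ED)$. It lies over $\aut(\ED)$ because $\ED\boxtimes\one$ centralizes $L$, and it multiplies scalars. Applied to $\EM$ and $\EK$, it yields $\EM\odot\EK$, which is thus a modular extension.

Since $K$ is simply connected, delooping gives $\mathbf P_\ED\times_K\mathbf P_\EF\to\mathbf P_\ED$. Its restriction to constant families amounts to a map $\mu:Y_\ED\times_KY_\EF\to Y_\ED$ with a homotopy $\mu^*o\simeq\mathrm{pr}_1^*o\cdot\mathrm{pr}_2^*o$. These data induce the given map on $\mathbf P$, and a compatible map on $X$.
\end{proof}

\subsection{The abelian group structure on $\Mext(\EE)$}

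\begin{lem}\label{lem:shear}
The map $(\mathrm{pr}_1,\mu):X_\ED\times_KX_\EF\to X_\ED\times_{B\aut(\ED)}X_\ED$ is an equivalence. Consequently, $\EM\odot-:\Mext(\EE)\to\Mext(\EC)$ is bijective for every $\EM\in\Mext(\EC)$.
\end{lem}
\begin{proof}
Compare the fibers over a point of the first factor. The map between them is bijective on $\pi_0,\pi_1,\pi_2$ by Lemma\,\ref{lem:parity}, and on $\pi_4$ by Prop.\,\ref{prop:classify}. There are no other homotopy groups. For the second claim, pull back along the map $\BB\Gamma\to X_\ED$ classifying $\EM$ and take sections.
\end{proof}

\begin{thm}\label{thm:group}
For every compact $G$, the set $\Mext(\EE)$ is an abelian group under $\odot$.
\end{thm}
\begin{proof}
It is a commutative semigroup in which all translations are bijective. So it suffices to show that it is not empty, and for this that $X_\EF\to K$ has a section. This is clear if $z=1$. If $z\ne1$, the boson $v\in\ES_0$ defines a map $K(\Zb_2,2)\to B\aut(\ES_0,\EF)$. The class $o$ pulls back trivially by (P2), so the map lifts to $X_\EF$. Its composite to $K$ is an equivalence, since the double braiding of $v$ and $f$ is $-1$.
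\end{proof}

\begin{prop}\label{prop:colim}
$\Mext(\rep(G,z))$ is the direct limit of the groups $\Mext(\rep(G_i,z_i))$ over the Lie quotients $G_i$ of $G$.
\end{prop}
\begin{proof}
If $z\ne1$, the quotients with $z_i\ne1$ are cofinal. Each component of $X_\EF$ is built from $K$ by finitely many principal fibrations with Eilenberg--MacLane fibers. The claim follows from Prop.\,\ref{prop:classify} and (B3), since filtered colimits commute with homotopy pullbacks.
\end{proof}

From now on, $G$ is a compact Lie group.

\subsection{Modular extensions of $\rep(G)$ and the level}\label{sec:boson}

\begin{thm}\label{thm:boson}
$\Mext(\rep(G))\simeq H^4(BG;\Zb)$ as groups. A UMTC $\EC$ over $\rep(G)$ has a modular extension iff the Bockstein of $\rho^*o$ vanishes in $H^5(BG;\Zb)$.
\end{thm}
\begin{proof}
Here $X_\EF=K(\Zb,4)$ with its usual addition, and $Y_\ED=B\aut(\ED)$. Apply Prop.\,\ref{prop:classify} and (B2).
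\end{proof}

The following invariant will be needed for fermions as well. Let $Z$ be a connected space with finite $\pi_1$ and $\pi_2$, with $\pi_4=\Zb$ acted on trivially by $\pi_1$, and with no other homotopy groups. Its \emph{level} is the unique class $\lambda\in H^4(Z;\Qb)$ taking the value $1$ on $1\in\pi_4$. The reduction of $\lambda$ modulo $\Zb$ comes from a unique $\kappa\in H^4(W;\Qb/\Zb)$, where $W=\tau_{\le2}Z$, and
\begin{equation}\label{eq:level}
Z\simeq W\times_{K(\Qb/\Zb,4)}K(\Qb,4).
\end{equation}
We write $q:\pi_2Z\to\Qb/\Zb$ for the quadratic form obtained by evaluating $\kappa$ on maps from $\Cb P^2$.

For a component of $X_\ED$ we have $e^{2\pi i\kappa}=o$, so $e^{2\pi iq(a)}=c_{a,a}$. Pulling back $\lambda$ attaches to each modular extension a level in $H^4(B\Gamma;\Qb)$. Levels add under stacking, since $\mu$ is addition on $\pi_4$.

\begin{expl}
Let $\EC$ be a UMTC over $\rep(U(1))$. The map $\rho$ sends the generator of $\pi_2BU(1)$ to an invertible object $a\in\ED$. As $H^5(BU(1);\Zb)=0$, modular extensions exist. The level identifies them with the classes $\ell c_1^2$ such that $e^{2\pi i\ell}=c_{a,a}$. This is the familiar relation between the Hall conductance $2\ell$ and the spin of the anyon created by one flux quantum.
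\end{expl}

\subsection{Modular extensions of $\rep(G,z)$ and twisted spin bordism}\label{sec:fermion}

Let $z\neq1$, so that $K=K(\Zb_2,2)$. Let $X_\nu$ be the component of $X_\EF$ belonging to $\ES_\nu$. For a connected space $S$ over $K$, put
$$
h(S)=\pi_0\lift(S,X_\EF),
$$
and write $+$ for the operation induced by $\mu$. Elements of $h(S)$ have a level and a \emph{rank} $\nu\in\Zb_{16}$. Both are additive.

On the bordism side, map $BSO$ to $K$ by $w_2$, and let $M(S)$ be the Thom spectrum of $S\times_KBSO\to BSO$. Put $\Omega_i(S)=\pi_iM(S)$ and $k(S)=[M(S),\Sigma^4I_\Zb]$. There is a natural exact sequence
\begin{equation}\label{eq:uct}
0\to\mathrm{Ext}(\Omega_3(S),\Zb)\to k(S)\to\hom(\Omega_4(S),\Zb)\to0 .
\end{equation}
We have $M(B\Gamma)=M(\Spin\times_{\Zb_2}G)$. (Tangential and normal structures agree here, as $w_2$ is additive on $BSO$.) We abbreviate $h(B\Gamma)$ and $k(B\Gamma)$ to $h(G)$ and $k(G)$. Thus $h(G)=\Mext(\rep(G,z))$. For the matrix groups below, $z$ is always $-1$.

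The groups $k(S)$ are the cohomology of a local system of spectra $\EI$ on $K$, with fiber $\Sigma^4I_\Zb M\Spin$. So $k(S)=\pi_0\lift(S,I)$, where $I\to K$ is the fiberwise infinite loop space of $\EI$. We use two classical facts. First, a map $KO\to\Sigma^4I_\Zb$ that is bijective on $\pi_4$ induces an equivalence $KO\simeq\Sigma^4I_\Zb KO$ (Anderson; see \cite{hs}). Second, the Atiyah--Bott--Shapiro map $M\Spin\to KO$ \cite{abs} is bijective on $\pi_i$ for $-1\le i\le4$. Together they identify the fiber of $I\to K$ with $\tau_{\le4}(\Zb\times BO)$, whose homotopy groups are $\Zb,\Zb_2,\Zb_2,0,\Zb$.

Thus $I$ has components $I_n$, $n\in\Zb$, and we call $n$ the rank. The group $k(K)=\hom(\Omega_4^{SO},\Zb)$ is generated by the signature. The signatures of closed spin 4-manifolds form $16\Zb$, so one of the two generators has rank $16$. We denote this generator and its pullbacks by $e_8$, and put $\bar k(S)=k(S)/\Zb e_8$. Then
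\begin{equation}\label{eq:kbar}
\bar k(S)=\coprod\nolimits_{8\le n\le23}\pi_0\lift(S,I_n).
\end{equation}

A real representation $V$ of $G$ on which $z=-1$ has a \emph{free-fermion class} $[V]\in k(G)$ \cite{fh}. To define it, let $\Delta^\pm$ be the real half-spin representations of $\Spin(8)$. Then $\Delta^\pm\otimes V$ are representations of $\Spin(8)\times_{\Zb_2}G$, and Clifford multiplication gives a $KO$-class on the Thom space of the tautological 8-plane bundle. We compose it with $KO\to\Sigma^4I_\Zb$, using Bott periodicity; rank 8 is within the stable range. The class $[V]$ is additive in $V$ and natural in $(G,z)$.

For $G=O(n)$ and $V=\Rb^n$, this class is a map $BPO(n)\to I_n$ over $K$, where $PO(n)=O(n)/\pm1$. On fibers it is the standard map $BO(n)\to\tau_{\le4}(\{n\}\times BO)$. Therefore
\begin{equation}\label{eq:PO}
I_n\simeq\tau_{\le4}BPO(n)\quad\text{over $K$, for } n\ge8 .
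\end{equation}
Choose the generator of $\pi_4BO$ on which $p_1/2$ equals $1$. This gives every $I_n$ a level. The level is additive on $k(S)$ and equals $p_1(V)/2$ on $[V]$. It vanishes on $e_8$, because $H^4(K;\Qb)=0$. For $S$ of finite type, $k(S)$ is finitely generated, and rank and level identify $k(S)\otimes\Qb$ with $\Qb\oplus H^4(S;\Qb)$.

\medskip
We first compare $h$ and $\bar k$ as set-valued functors. Put $Q=O(1)\times O(1)$.

\begin{lem}\label{lem:spaces}
For $n\ge8$ and $\nu=n\bmod16$, there is an equivalence $\phi_\nu:I_n\to X_\nu$ over $K$ that preserves the level.
\end{lem}
\begin{proof}
By \eqref{eq:level}, it suffices to match the two triples $(W,\ W\to K,\ \kappa)$. We compute with $I_n$ through \eqref{eq:PO}. A cocharacter $\gamma$ of $PO(n)$ defines a map $\Cb P^2\to BPO(n)$, on which $p_1/2$ takes the value $|\gamma|^2/2$. So $q(f)=1/2$ for the class $f$ of $(1,0,\dots,0)$. For even $n$, the classes $v$ and $v+f$ of $(\pm\frac12,\frac12,\dots,\frac12)$ have $q=n/16$.

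Let $n$ be odd. On both sides $W=K(\Zb_2,2)$, the map to $K$ is null, and $q(f)=1/2$. For $X_\nu$ this follows from (P1), (P2) and the proof of Lemma\,\ref{lem:parity}. Since $q$ determines $\kappa$, we are done.

Let $n$ be even. The two sides share the following properties.
\begin{enumerate}
\item[(a)] $\pi_2W=A=\{0,f,v,v+f\}$, which is cyclic iff $n\equiv2\pmod 4$. We have $q(f)=1/2$ and $q(v)=q(v+f)=n/16$, and the kernel of $A\to\pi_2K$ is $\{0,f\}$.
\item[(b)] $\pi_1W=\Zb_2$, and its generator exchanges $v$ and $v+f$.
\item[(c)] $W\to B\Zb_2$ has a section whose composite to $K$ is null.
\end{enumerate}
For $BPO(n)$, (a) and (b) are standard, and a reflection in $O(n)$ gives (c). For $X_\nu$, (a) and (b) follow from (P1), (P2) and the fact that braided autoequivalences of a pointed category are classified by isometries.

To get (c) for $X_\nu$, consider the modular extension $\ES_1\boxtimes\ES_{\nu-1}$ of $\svect\boxtimes\svect=\rep(Q,z)$. By Prop.\,\ref{prop:finite} it gives an action of $Q/\langle z\rangle=\Zb_2$ on $\ES_1\odot\ES_{\nu-1}=\ES_\nu$. The resulting map $B\Zb_2\to W$ is null in $K$, because $Q$ splits. The only simple equivariant object lying over $\ES_\nu^-$ is $\sigma\boxtimes\sigma$, of dimension 2. If the action fixed $v$, there would be one of dimension 1. So the action exchanges $v$ and $v+f$, and the map is a section.

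Using the sections, identify both spaces $W$ with $K(A,2)\times_{\Zb_2}E\Zb_2$. A class in $H^2(W;\Zb_2)$ is determined by its restrictions to the fiber and to the section. Hence the two maps to $K$ are homotopic. The two classes $\kappa,\kappa'$ agree on the fiber $K(A,2)$, and it remains to correct their difference.

Let $j\in H^2(W;A)$ be the tautological class, and let $b$ be the bilinear form of $q$, which is non-degenerate. We have $H^1(K(A,2);\Qb/\Zb)=H^3(K(A,2);\Qb/\Zb)=0$ and $H^4(\Zb_2;\Qb/\Zb)=0$. By the Serre spectral sequence, the kernel of restriction to the fiber in degree 4 embeds in $H^2(\Zb_2;\hom(A,\Qb/\Zb))$. The classes $b(s\cup j)$, $s\in H^2(\Zb_2;A)$, realize all of this group. So $\kappa'-\kappa=b(s\cup j)$ for some $s$.

Let $m$ be the fiberwise addition of $W$ over $B\Zb_2$. The class
$$
m^*\kappa-\mathrm{pr}_1^*\kappa-\mathrm{pr}_2^*\kappa-b(j_1\cup j_2)
$$
on $W\times_{B\Zb_2}W$ vanishes on the two axes and on the fiber. It is zero, because $K(A,2)\wedge K(A,2)$ is 3-connected. Using $H^4(\Zb_2;\Qb/\Zb)=0$ again, we see that translation by $s$ pulls $\kappa$ back to $\kappa'$. This translation changes the map to $K$ by the image of $s$ in $H^2(\Zb_2;A/\{0,f\})$. That image is zero, since $H^2(\Zb_2;A)$ is naturally a quotient of $A^{\Zb_2}=\{0,f\}$.
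\end{proof}

By \eqref{eq:kbar}, any choice of the sixteen $\phi_\nu$ gives a natural bijection $\phi:\bar k(S)\to h(S)$ that preserves rank and level. We next adjust this choice on one small group.

\begin{lem}\label{lem:Q}
The $\phi_\nu$ can be chosen so that $\phi:\bar k(Q)\to h(Q)$ is additive.
\end{lem}
\begin{proof}
Let $\ell_1,\ell_2\in k(Q)$ be the free-fermion classes of the two projections $Q\to O(1)$. Since $Q$ splits, the rank zero part of $k(Q)$ is $[\Rb P^\infty,\tau_{\le4}BO]$. By the Postnikov filtration it has order at most 8, and it maps onto $\widetilde{KO}(\Rb P^4)=\Zb_8$. So it is cyclic of order 8, generated by $\ell_2-\ell_1$. It also follows that
\begin{equation}\label{eq:delta}
H^4(B\Zb_2;\Zb)\to k(Q)\ \text{ is injective, with image generated by }\delta=4(\ell_2-\ell_1).
\end{equation}
Thus $\bar k(Q)$ is generated by $\ell_1,\ell_2$, with the relations $16\ell_1=8(\ell_2-\ell_1)=0$.

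Start with any choice of $\phi$. Let $R=O(1)\times SO(2)$. This group splits, and $\Omega_3^{\Spin}(\Cb P^\infty)=0$, so $k(R)$ is torsion free by \eqref{eq:uct}. Hence elements of $\bar k(R)$, and therefore of $h(R)$, are determined by rank and level. It follows that $\phi$ is additive on $\bar k(R)$. Restrict along the two embeddings of $Q$ in $R$ that send $z$ to $z$. We find
\begin{equation}\label{eq:even}
\phi(a\ell_1+b\ell_2)=a\,\phi(\ell_1)+b\,\phi(\ell_2)\qquad\text{if $a$ or $b$ is even.}
\end{equation}
The relations of $\bar k(Q)$ have even coefficients. So the right side of \eqref{eq:even}, for arbitrary $a,b$, defines a homomorphism $\psi:\bar k(Q)\to h(Q)$. Its kernel lies in the rank zero part $\Zb_8$ and does not contain $\delta$. Therefore $\psi$ is injective, and it is bijective because the two groups have the same order.

The permutation $\psi^{-1}\phi$ of $\bar k(Q)$ preserves rank. It commutes with the exchange $w$ of $\ell_1$ and $\ell_2$, which comes from an automorphism of $Q$. It also commutes with translation by $\delta$. This follows from \eqref{eq:delta}, since the $\phi_\nu$ and both additions are compatible with the principal $K(\Zb,4)$-actions.

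Fix $8\le n\le23$. The elements of rank $n$ are $x_b=(n-b)\ell_1+b\ell_2$, with $b$ taken modulo 8. By \eqref{eq:even}, $\psi^{-1}\phi$ fixes $x_b$ unless $n$ is even and $b$ is odd. So let $n$ be even. On the set $\{x_1,x_3,x_5,x_7\}$, translation by $\delta$ acts by $b\mapsto b+4$, and $w$ acts by $b\mapsto n-b$. These are distinct commuting non-trivial involutions, so they generate a subgroup $J$ of order 4 in the symmetric group $S_4$. Every subgroup of order 4 in $S_4$ is its own centralizer. Hence $\psi^{-1}\phi$ acts on these four points by an element of $J$.

It remains to realize the two generators of $J$ by level-preserving self-equivalences of $I_n$ over $K$ that fix the $x_b$ with $b$ even. For $0\le b\le7$, the element $x_b$ is given by a homomorphism $Q\to O(n)$, whose determinant is non-trivial iff $b$ is odd.
\begin{itemize}
\item Let $w_1\in H^1(I_n;\Zb_2)$ be the class of the determinant, and $\beta$ the integral Bockstein. Translation by the torsion class $\beta(w_1^3)\in H^4(I_n;\Zb)$ adds $\delta$ to $x_b$ for odd $b$, and fixes $x_b$ for even $b$.
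\item The automorphism $g\mapsto\det(g)\,g$ of $O(n)$ fixes $-1$ and is the identity on $SO(n)$. By \eqref{eq:PO} it acts on $I_n$. It sends $x_b$ to $w(x_b)$ for odd $b$, and fixes $x_b$ for even $b$.
\end{itemize}
After composing each $\phi_\nu$ with a suitable product of these, we have $\phi=\psi$ on $\bar k(Q)$.
\end{proof}

\begin{lem}\label{lem:detect}
Let $G=O(n)\times O(m)$. Suppose that $x\in k(G)$ has rank and level zero, and pulls back to zero along every homomorphism $(Q,z)\to(G,z)$. Then $x=0$.
\end{lem}
\begin{proof}
The class $x$ is torsion. Oriented 3-manifolds are spin, so the map of finite groups $\Omega_3^{\Spin}(BG)\to\Omega_3(B\Gamma)$ is onto. By \eqref{eq:uct}, it suffices to show that the pullback $x'\in[BG,\tau_{\le4}BO]$ of $x$ vanishes. Every homomorphism $\Zb_2\to G$ extends to a homomorphism $Q\simeq\Zb_2\times\langle z\rangle\to G$ preserving $z$. So $x'$ vanishes on every subgroup of order 2.

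Let $\Delta\simeq\Zb_2^{n+m}$ be the diagonal subgroup of $G$, with $H^*(B\Delta;\Zb_2)=\Zb_2[t_1,\dots,t_{n+m}]$. Restriction to $\Delta$ is injective on $H^*(BG;\Zb_2)$. It is also injective on the torsion of $H^*(BG;\Zb)$, which has exponent 2 and so embeds in mod 2 cohomology. Restricting a polynomial to the subgroups of order 2 of $\Delta$ amounts to evaluating it on $\Zb_2^{n+m}$. This evaluation is injective on forms of degree 1 and on forms of degree 2. It is also injective on $H^4(B\Delta;\Zb)$. Indeed, that group has the basis
$$
t_i^4,\qquad t_i^2t_j^2,\qquad t_it_jt_l(t_i+t_j+t_l)\qquad(i<j<l),
$$
which evaluates to the independent functions $t_i$, $t_it_j$, $t_it_jt_l$.

It follows that $w_1(x')=0$ and $w_2(x')=0$. So $x'$ comes from a class $\omega\in H^4(BG;\Zb)$, which is torsion because the level is zero. By \eqref{eq:delta}, $\omega$ vanishes on every subgroup of order 2. Hence $\omega=0$.
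\end{proof}

\begin{thm}\label{thm:fermion}
Choose the $\phi_\nu$ as in Lemma\,\ref{lem:Q}. Then $\phi:\bar k(S)\to h(S)$ is additive for every connected $S$ over $K$. In particular, for every compact Lie group $G$ with $z\neq1$, there is a natural group isomorphism
$$
\Mext(\rep(G,z))\simeq\big[M(\Spin\times_{\Zb_2}G),\Sigma^4I_\Zb\big]/\Zb e_8 .
$$
\end{thm}
\begin{proof}
For $x,y\in\bar k(S)$ put
$$
\epsilon(x,y)=\phi^{-1}(\phi(x)+\phi(y))-x-y\in\bar k(S).
$$
This element is natural in $S$ and has rank and level zero. By \eqref{eq:kbar}, it suffices to show that it vanishes for the two projections from $S=I_n\times_KI_m$, where $8\le n,m\le23$. By \eqref{eq:PO}, the map $BPO(n)\times_KBPO(m)\to S$ is 5-connected, so it induces a bijection on $\bar k$. Its source is $B\Gamma$ for $G=O(n)\times O(m)$. By Lemma\,\ref{lem:Q}, the rank zero representative of $\epsilon(x,y)$ in $k(G)$ vanishes along every homomorphism $(Q,z)\to(G,z)$. By Lemma\,\ref{lem:detect}, it is zero.
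\end{proof}

In both the bosonic and the fermionic case, $\Mext(\EE)$ is therefore finitely generated, and the level identifies $\Mext(\EE)\otimes\Qb$ with $H^4(B\Gamma;\Qb)$. By Chern--Weil theory, this space has dimension $\dim(\mathrm{Sym}^2\mathfrak g^*)^G$. In particular, $\Mext(\EE)$ is finite only when the Lie group $G$ is finite.

\begin{expl}
For $(G,z)=(U(1),-1)$, the structure group is $\Spin^c$. Here $\Omega_3=0$, and $\hom(\Omega_4,\Zb)$ has the signature and the Dirac index as a basis. So $\Mext(\rep(U(1),-1))\simeq\Zb$. A generator is the free-fermion class of $\Rb^2$, of central charge 1, which corresponds to the integer quantum Hall state.
\end{expl}

\section{Modular extensions of general \umtce's}\label{sec:general}

\subsection{The set $\Mext(\EC)$ as a torsor}

\begin{thm}\label{thm:torsor}
Let $G$ be any compact group and $\EC$ a \umtce. If $\Mext(\EC)$ is not empty, stacking is a free and transitive action of $\Mext(\EE)$ on it.
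\end{thm}
\begin{proof}
Let $\EK_0$ be the identity of $\Mext(\EE)$, and let $\EM\in\Mext(\EC)$. By Lemma\,\ref{lem:shear}, $\EM=\EM\odot\EK$ for some $\EK$. By associativity, $\EM\odot\EK_0=\EM\odot(\EK\odot\EK_0)=\EM$. So stacking is a group action. It is free and transitive by the same lemma.
\end{proof}

One might hope to allow every unitary braided tensor category with M\"uger center $\EE$. This fails already for finite $G$. In that case the definitions of \cite{lkw} make sense for infinite categories, if ``modular'' is read as ``with trivial M\"uger center''.

\begin{expl}\label{expl:sharp}
Let $\EE=\rep(\Zb_2)=\{\one,e\}$. Let $\ED$ be the category of finite-dimensional $\Zb$-graded Hilbert spaces with braiding $\exp(i\theta nn')$, where $\theta/\pi$ is irrational. Then $\EC=\ED\boxtimes\EE$ has M\"uger center $\EE$. It has two modular extensions with underlying category $\ED\boxtimes Z(\EE)$, given by
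$$
\iota_0(n,e^j)=(n,e^j),\qquad\iota_1(n,e^j)=(n,e^{n+j}).
$$
Stacking $\iota_0$ with $\EK\in\Mext(\EE)$ gives $\ED\boxtimes\EK$, in which the centralizer of $\ED$ is $\EK$, of dimension 4. For $\iota_1$, the centralizer of $\ED$ is only $\EE$, because $\exp(2i\theta n)\ne\pm1$ for $n\ne0$. So the action is not transitive.
\end{expl}

\subsection{Symmetry breaking to finite subgroups}

Let $G$ be a compact Lie group. Its finite subgroups $H\ni z$ correspond to the finite subgroups $\bar H\subset\Gamma$. Inclusions and conjugations give maps between the spaces $B\bar H$ over $B\Gamma$. On the finite sets $\Mext(\EC_H)$ they induce restriction, and transport along $\rho_g:\EC_H\simeq\EC_{gHg^{-1}}$. All limits below are taken over these maps.

Let $T$ be a maximal torus of $\Gamma$, with torsion subgroup $T_\infty$ and normalizer $U$. The group $U/T_\infty$ is an extension of the finite group $U/T$ by a rational vector space. It therefore splits, and each of its finite subgroups is conjugate into a fixed complement. Let $U_\infty\subset U$ be the preimage of this complement, with the discrete topology. It is the union of finite groups $U_1\subset U_2\subset\cdots$, and every finite subgroup of $U$ is conjugate in $U$ to a subgroup of some $U_j$.

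The next lemma is a version with twisted coefficients of results of Feshbach \cite{fe1,fe2}.

\begin{lem}\label{lem:transfer}
Let $\ER$ be a local system of spectra on $B\Gamma$ such that $\bigoplus_i\pi_i\ER$ is finitely generated.
\begin{enumerate}
\item The map $BU_\infty\to BU$ is an isomorphism on cohomology with finite local coefficients, and $\ER^0(BU)\to\prod_j\ER^0(BU_j)$ is injective.
\item The restriction $\ER^0(B\Gamma)\to\ER^0(BU)$ has a left inverse $r$ that is natural in $\ER$.
\item The map $\ER^0(B\Gamma)\otimes\widehat\Zb\to\varprojlim_H\big(\ER^0(B\bar H)\otimes\widehat\Zb\big)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The fiber of $BU_\infty\to BU$ is $K(\Qb^{\dim T},1)$, which is acyclic with finite coefficients. Let $\widehat\ER=\varprojlim_m\ER/m$. On spaces of finite type, the groups $\ER^*$ are finitely generated and $\widehat\ER^*=\ER^*\otimes\widehat\Zb$. The latter groups are compact, so there is no $\varprojlim^1$-term, and
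\begin{equation}\label{eq:U}
\widehat\ER^0(BU)=\widehat\ER^0(BU_\infty)=\varprojlim\nolimits_j\widehat\ER^0(BU_j).
\end{equation}
This proves part 1.

Let $\mathrm{tr}$ be the transfer of $BU\to B\Gamma$ \cite{bg}. Then $\mathrm{tr}\circ\mathrm{res}$ is multiplication by the stable cohomotopy class $u=\mathrm{tr}(1)$. This class has degree $\chi(\Gamma/U)=1$, so it is invertible. Put $r=u^{-1}\mathrm{tr}$. This proves part 2. Applied to $\widehat\ER$ and combined with \eqref{eq:U}, it also gives the injectivity in part 3.

Let $(y_{\bar H})$ be a compatible family. By \eqref{eq:U} it determines a class $y\in\widehat\ER^0(BU)$, which restricts to $y_{\bar H}$ on every finite $\bar H\subset U$. Now let $\bar H\subset\Gamma$ be any finite subgroup. The double coset formula \cite{fe1} reads
$$
\mathrm{tr}(y)|_{\bar H}=\sum\nolimits_i n_i\,\mathrm{tr}^{\bar H}_{\bar H_i}\big(({}^{g_i}y)|_{\bar H_i}\big),\qquad\bar H_i=\bar H\cap g_iUg_i^{-1},
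$$
for finitely many $g_i\in\Gamma$ and $n_i\in\Zb$ independent of $y$. It holds with twisted coefficients, since it comes from an identity of $\bar H$-equivariant stable maps $S^0\to(\Gamma/U)_+$. By compatibility, $({}^{g_i}y)|_{\bar H_i}=y_{\bar H}|_{\bar H_i}$. The projection formula, and the same double coset formula for the class $1$, give $\mathrm{tr}(y)|_{\bar H}=u|_{\bar H}\cdot y_{\bar H}$. So $r(y)$ restricts to $y_{\bar H}$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $G$ be a compact Lie group and $\EC$ a \umtce.
\begin{enumerate}
\item The map $\Mext(\EE)\otimes\widehat\Zb\to\varprojlim_H\Mext(\rep(H,z))$ is an isomorphism.
\item $\Mext(\EC)$ is non-empty iff $\Mext(\EC_H)$ is non-empty for every finite $H\ni z$.
\item The map $\Mext(\EC)\to\varprojlim_H\Mext(\EC_H)$ is injective and has dense image.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Part 1.} If $z=1$, apply Lemma\,\ref{lem:transfer} to $H^4(-;\Zb)$. If $z\ne1$, apply it to $\EI$ and divide by $\widehat\Zb e_8$. Here we use that a compatible family in the finite groups $\bar k(H)$ lifts to one in the groups $k(H)$. Indeed, its rank in $\Zb_{16}$ is constant, and the representatives of a fixed integer rank are unique, hence compatible.

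\emph{Part 2.} One direction is restriction. For the other, suppose first that $z=1$. The obstruction of Thm.\,\ref{thm:boson} vanishes on all finite subgroups, so it vanishes by Lemma\,\ref{lem:transfer}.

Let $z\ne1$. We first construct a lift of $\rho$ over $BU$. The space $X_\ED$ has finitely many components and the $U_j$ increase. So there is one component $X$ to which $\rho|_{BU_j}$ lifts for all $j$. Let $Y$ be the component of $Y_\ED$ below it. The classes of lifts $BU_j\to Y$ that lift further to $X$ form an inverse system of non-empty finite sets. An element of the limit gives a lift $BU_\infty\to Y$. The fiber of $Y\to B\aut(\ED)$ is connected with homotopy groups $\Zb_2,\Zb_2$. So by Lemma\,\ref{lem:transfer}(1) this lift extends to $BU$. The obstruction to lifting it to $X$ lies in $H^5(BU;\Zb)$ and vanishes on every $BU_j$, hence it is zero. We obtain a lift $y:BU\to X$.

To pass from $U$ to $\Gamma$, pull $X$ back along $\rho$ and form the fiberwise Postnikov tower $Z_4\to Z_3=Z_2\to Z_1\to Z_0=B\Gamma$. Suppose that $Z_{i-1}$ has a section $x$, and let $\mathrm{ob}(x)\in H^{i+1}(B\Gamma;\pi_i)$ be the obstruction to lifting it to $Z_i$. Let $\ER$ be the truncation of $\EI$ to degrees $1,\dots,i-1$, and let $d:\ER^0(-)\to H^{i+1}(-;\pi_i)$ be its next Postnikov invariant.

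Through $\mu$ and an equivalence $I_0\simeq I_{16}\simeq X_0$, a class $a\in\ER^0$ turns $x$ into another section $x\cdot a$. By Lemma\,\ref{lem:shear}, every section arises in this way, and the same holds over $BU$. The map $\mu$ is addition on the homotopy groups of the fibers, by Lemma\,\ref{lem:parity} and Prop.\,\ref{prop:classify}. So the naturality of Postnikov invariants gives
$$
\mathrm{ob}(x\cdot a)=\mathrm{ob}(x)+da .
$$
Choose $a\in\ER^0(BU)$ such that $x|_{BU}\cdot a$ is the image of $y$. Then $da=-\mathrm{ob}(x)|_{BU}$. Since $r$ is natural in the coefficients, $d(ra)=r(da)=-\mathrm{ob}(x)$. Hence $x\cdot ra$ lifts to $Z_i$. By induction, $Z_4$ has a section, which is a modular extension of $\EC$.

\emph{Part 3.} If $\Mext(\EC)$ is empty, so is the limit, by part 2. Otherwise the limit is non-empty, and is a torsor over $\varprojlim_H\Mext(\rep(H,z))$. The map is then a map of torsors along $\Mext(\EE)\to\Mext(\EE)\otimes\widehat\Zb$. As $\Mext(\EE)$ is finitely generated, this homomorphism is injective with dense image.
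\end{proof}

\section{Conclusions and Outlooks}\label{sec:outlook}

We have extended the group and torsor theorem of \cite{lkw} to all compact bosonic and fermionic symmetries, identified the group, and shown that for Lie groups the theory is controlled by the finite subgroups. Several questions remain.

\begin{enumerate}
\item For infinite $G$, our definition is the de-equivariantized one. The fully gauged category should be a braided $W^*$-category with a continuum of simple objects. We have not constructed it here. It would be useful to characterize the categories that arise by intrinsic axioms.
\item Thm.\,\ref{thm:fermion} determines the stacking law up to natural isomorphism. It does not test the particular cochain formula conjectured in \cite{bchm}. Lemma\,\ref{lem:detect} may give a practical way to do so.
\item When $\EC$ is not finite over $\EE$, there can be several orbits, as in Example\,\ref{expl:sharp}. What classifies them?
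\item The bordism groups of \cite{fh} are also defined for anti-unitary symmetries. Is there a notion of modular extension that recovers them?
\end{enumerate}

\end{document}
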